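\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\simq}{\sim_{\mathbb Q}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\pr}{pr}

\title[Semi-ampleness via a universal divisor]{Semi-ampleness of the moduli part via a universal divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Filipazzi and Spicer on the moduli part of a fibration. In each case the problem is converted into one about stable families.
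\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Shokurov \cite{Sho21} extended the canonical bundle formula to any fibration $f\colon (X,B)\to Z$ that is generically log canonical (GLC), i.e., log canonical over the generic point of $Z$. The singular fibres contribute a discriminant $B_Z$, and on a suitable model what is left over is the moduli part
\[
M_X=K_X+B-f^*(K_Z+B_Z).
\]
The definitions are recalled in \S~\ref{s_defs}.

If $f$ is LC trivial, the b-semi-ampleness conjecture \cite[Conjecture 7.13.1]{PS09} asserts that the moduli part is semi-ample on a high enough model. For other fibrations this fails \cite[\S~5.4]{ACSS}, and Shokurov proposed to perturb $M_X$ by a polarisation of the moduli space of the fibres. Filipazzi and Spicer \cite[Conjecture 1.1]{FS22} let
\[
\lambda_m\coloneqq\det f_*\OO_X(mM_X)
\]
play the role of this polarisation. They asked whether $\lambda_m$ and $M_X+\epsilon f^*c_1(\lambda_m)$ are semi-ample on a good model of $f$, and whether $\kappa(M_X)$ detects the variation of the fibres. The antecedents of these questions are the work of Kawamata on families of good minimal models \cite{Kaw85}, of Ambro on klt Calabi--Yau fibres \cite{Amb05}, and of Kov\'acs and Patakfalvi on stable pairs \cite{KP17}.

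The purpose of this note is to give simpler proofs of both main theorems of \cite{FS22}. By a \emph{model} of $f$ we mean a birationally equivalent GLC fibration $f'\colon(X',B')\to Z'$ such that $B'\geq0$, the map $Z'\to Z$ is a projective birational morphism, and a general fibre of $f'$ is crepant birational to a good minimal model of the corresponding fibre of $f$. So, if $K_X+B$ is $f$-nef, the two pairs are crepant over the generic point of $Z$. We write $M'$ and $\lambda'_m$ for the objects attached to $f'$.

The first theorem concerns $1$-dimensional bases. Here $\kappa(X/Z,B)$ is the Kodaira dimension of a general fibre. The variation $\var(X/Z,B)$ is $0$ if the pair becomes birational to a product after a finite base change, and is $1$ otherwise.

\begin{theorem}[{\cite[Theorems 1.2 and 5.6]{FS22}}]\label{thm_curve}
Let $f\colon(X,B)\to Z$ be a GLC fibration over a smooth projective curve, with $B\geq0$, whose general fibre is klt and has a good minimal model. Then $f$ has a model $f'\colon(X',B')\to Z$ with $K_{X'}+B'$ nef over $Z$ such that
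\begin{enumerate}
\item $(X'/Z,B')$ is BP stable and has maximal moduli;
\item $\kappa(M')\geq\kappa(X'/Z,B')+\var(X'/Z,B')$; and
\item when $(X,B^h)\to Z$ is locally stable, $\lambda'_m$ and $M'+\epsilon f'^*c_1(\lambda'_m)$ are semi-ample for $m\gg0$ and all $\epsilon\in\QQ_{>0}$.
\end{enumerate}
\end{theorem}

The second theorem allows log canonical fibres and a quasi-projective base of any dimension.

\begin{theorem}[{\cite[Theorems 1.5 and 4.7]{FS22}}]\label{thm_main}
Let $f\colon(X,B)\to Z$ be a GLC fibration with $B\geq0$ such that $(X,B^h)\to Z$ is locally stable and a general fibre has a good minimal model. Assume b-semi-ampleness in relative dimension at most $\dim X-1$. Then $f$ has a model $f'\colon(X',B')\to Z'$ with the following properties for $m\gg0$.
\begin{enumerate}
\item The morphism $f'$ is equidimensional and $M'$ is nef. The pair $(X'/Z',B')$ satisfies Property $(*)$, is BP stable and has maximal moduli.
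\item The sheaf $f'_*\OO_{X'}(mM')$ is locally free and $\lambda'_m$ is semi-ample.
\item The divisor $M'+\epsilon f'^*c_1(\lambda'_m)$ is semi-ample for all $\epsilon\in\QQ_{>0}$.
\item Let $\gamma\colon Z''\to Z'$ be a birational morphism. Let $f''\colon(X'',B'')\to Z''$ be an equidimensional GLC fibration which is crepant to $(X',B')$ over the generic point, satisfies Property $(*)$ and has nef moduli part. Then $\lambda''_m\cong\gamma^*\lambda'_m$.
\end{enumerate}
\end{theorem}

\begin{remark}
We use b-semi-ampleness only for the relative Iitaka fibration of $f'$, so \cite[Theorem 1.3 and Remark 1.4]{FS22} follow as they do there. The conjecture has since been proved by Bakker, Filipazzi, Mauri and Tsimerman \cite[Theorem 1.5]{BFMT}; see also \cite{HLS}. We keep it as a hypothesis to show where it enters. Theorem~\ref{thm_curve} does not depend on it.
\end{remark}

The proof of Theorem~\ref{thm_main} rests on the same two deep results as the original one, namely b-semi-ampleness and the projectivity of the moduli space of stable pairs. They govern the two extreme values of the Kodaira dimension of the fibres, and the problem is to combine them. Following \cite{FS22}, we pass to the base $Y\to Z$ of the relative Iitaka fibration. The canonical bundle formula equips $Y$ with a boundary and with a linear system that is free on a resolution.

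A single member of this system need not be in good position on all fibres. For this reason the argument of \cite{FS22} obtains stable families only over the members of an open cover of $Z$. It then completes each of them over an alteration by stable reduction, and estimates base loci by comparing the completions with $Y$. This also calls for a base change theorem for the Iitaka fibration, proved there by means of the semi-normality of generalised log canonical centres (for an approach to base change through torsion-freeness, cf.\ \cite[\S~3]{Jia26}).

We do not choose a member. The \emph{universal} member lives on $Y\times\PP^r$, and on the resolution it is a projective bundle, so it is in good position on all fibres at once. This makes $Y\times\PP^r\to Z$ a stable family over the whole of $Z$ (Proposition~\ref{prop_key}), and the extra factor only replaces $\lambda_m$ by a power. The open cover, the stable reduction, the estimate of base loci and the base change theorem all become unnecessary.

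Theorem~\ref{thm_curve} is proved in \cite{FS22} by constructing foliations from the Simpson correspondence, followed by an induction with three cases which uses Kawamata's theorem \cite[Theorem 1.1]{Kaw85} and the decomposition of birational maps into flops. We use none of these. From results of \cite{Amb05} we produce a relatively ample divisor $\Gamma\geq0$ such that, in the critical case, $M_X+\epsilon\Gamma$ is not big. The case of stable pairs then shows that the family is a product.

Several of the devices below are borrowed. The universal divisor is the incidence variety from the classical proof of Bertini's theorem, although I do not know of an earlier use of it for the present purpose. Perturbing a good minimal model to a stable pair is familiar from \cite{KX20,Bir22}. The way we rule out the bigness of the perturbed divisor is taken from Case~(2) in the proof of \cite[Theorem 5.6]{FS22}, where one can use $B$ in place of $\Gamma$. The reductions of \S~\ref{s_models} are standard, cf.\ \cite[\S~2]{ACSS} and \cite[\S\S~2--3]{FS22}. We include their proofs, so that no result of \cite{FS22} is used.

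\section{Preliminaries}

The ground field is $\mathbb C$, varieties are irreducible and quasi-projective, and divisors have rational coefficients. Our terminology is that of \cite{KM98}; the divisor $B$ in a pair $(X,B)$ is effective only when we say so. A \emph{contraction} is a projective morphism $f\colon X\to Z$ of normal varieties with $f_*\OO_X=\OO_Z$, and it is a \emph{fibration} if $\dim X>\dim Z$. The horizontal and vertical parts of $B$ are $B^h$ and $B^v$. We write $m\gg0$ for ``$m$ sufficiently large and divisible''. Canonical divisors on birational varieties are chosen compatibly.

By taking norms of sections, semi-ampleness on a normal variety may be checked on a finite surjective cover.

\subsection{The moduli part and Property $(*)$}\label{s_defs}

These notions come from \cite{Sho21} and \cite[\S~2]{ACSS}. Let $f\colon(X,B)\to Z$ be a GLC contraction. For a prime divisor $P\subset Z$, let $\gamma_P$ be the largest $t$ such that $(X,B+tf^*P)$ is log canonical over the generic point of $P$. The \textbf{discriminant} is $B_Z=\sum(1-\gamma_P)P$. If $Z$ is smooth, we put
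\[
M(X/Z,B)\coloneqq K_X+B-f^*(K_Z+B_Z).
\]
This does not change if the pull-back of a divisor on $Z$ is added to $B$.

Given projective birational morphisms $X_1\to X$ and $Z_1\to Z$ such that $X_1\to Z_1$ is a morphism, crepant pull-back defines the \emph{induced pair} on $X_1$, and hence a discriminant $B_{Z_1}$. A prime divisor $E$ over $X$ has centre of codimension at most $1$ on some smooth $Z_1$. The coefficient of $E$ in the pull-back of the divisor $M$ of the induced pair is independent of the choice of such a $Z_1$. These coefficients define the \textbf{moduli b-divisor}, and its trace on $X$ is the \textbf{moduli part} $M_X$. If $Z$ is smooth and $f$ is equidimensional, then $M_X=M(X/Z,B)$.

The pair is \textbf{BP stable} if $K_{Z_1}+B_{Z_1}$ is always the pull-back of $K_Z+B_Z$. It suffices to check this for smooth $Z_1$. A log canonical pair with $B\geq0$ and $K_X+B$ nef over $Z$ has \textbf{maximal moduli} if its moduli b-divisor is at least that of every birationally equivalent GLC pair $(X''/Z'',B'')$ which is crepant to it over the generic point and has $K_{X''}+B''$ nef over $Z''$. We impose no condition on the vertical part of $B''$, which can only make the property stronger.

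Finally, $(X/Z,B)$ satisfies \textbf{Property $(*)$} if $Z$ is smooth and carries a reduced simple normal crossing (snc) divisor $\Sigma$ such that
\begin{itemize}
\item $B^v$ is the reduced divisor $f^{-1}(\Sigma)$; and
\item for every $H\geq0$, the pair $(X,B+f^*H)$ is log canonical over the locus where $\Sigma+H$ is reduced and snc.
\end{itemize}
In this case $B_Z=\Sigma$.

\subsection{Stable and locally stable families}

We use the definition of a locally stable family $f\colon(X,B)\to Z$ in \cite[Definition-Theorem 4.7]{Kol23}. In particular $f$ is flat, the fibres are slc and hence reduced, and $K_{X/Z}+B$ is $\QQ$-Cartier. The family is stable if $f$ is projective and this divisor is $f$-ample.

\begin{theorem}[{\cite[Theorem 4.8 and Corollary 4.55]{Kol23}}]\label{thm_kollar}
Let $f\colon(X,B)\to Z$ be a contraction with $B\geq0$.
\begin{enumerate}
\item If $f$ is locally stable, then so is its base change to any reduced scheme, and $K_{X/Z}+B$ is compatible with this base change.
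\item If $Z$ is smooth, then $f$ is locally stable if and only if $(X,B+f^*H)$ is log canonical for every reduced snc divisor $H\subset Z$.
\end{enumerate}
\end{theorem}

Thus, over a smooth base, local stability is Property $(*)$ with $B\geq0$ and $\Sigma=0$. By Serre's criterion, a flat family with reduced fibres and normal generic fibre over a normal variety has normal total space. We use this without comment when making a base change.

\begin{theorem}[Projectivity of the moduli of stable pairs]\label{thm_ksba}
Let $h\colon(V,\Theta)\to Z$ be a stable family over a normal variety. There are
\begin{itemize}
\item a finite surjective morphism $Z_1\to Z$ with $Z_1$ normal,
\item a morphism $Z_1\to S$ to a normal projective variety, and
\item a stable family $h_S\colon(V_S,\Theta_S)\to S$,
\end{itemize}
such that the two families become isomorphic over $Z_1$, and such that $h_{S*}\OO_{V_S}(m(K_{V_S/S}+\Theta_S))$ is a nef vector bundle with ample determinant for $m\gg0$.
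\end{theorem}

Here $S$ is a component of a finite cover of the moduli space; see \cite[Corollaries 6.20 and 7.3]{KP17} and their proofs. The nefness is due to Fujino \cite{Fuj18}. The ampleness also follows from \cite[Theorem 1.2]{PX17} and the Knudsen--Mumford expansion.

\subsection{LC trivial fibrations}\label{s_lctrivial}

Let $(X,B)$ be log canonical with $B\geq0$, and let $c\colon X\to Y$ be a contraction with $K_X+B\simq c^*D$ for a $\QQ$-Cartier divisor $D$. For a projective birational morphism $\pi\colon Y'\to Y$, define $N_{Y'}$ by
\[
\pi^*D=K_{Y'}+B_{Y'}+N_{Y'}.
\]
Note that $\pi_*B_{Y'}=B_Y\geq0$. We say that \textbf{b-semi-ampleness} holds for $c$ if there is a resolution $Y'$ such that $N_{Y'}$ is semi-ample and pulls back to $N_{Y''}$ on every higher model $Y''$. This is trivially so if $c$ is birational or $Y$ is a point. Up to $\QQ$-linear equivalence, the divisors $N_{Y'}$ depend only on the generic fibre of $c$. So the projective case of the conjecture implies the quasi-projective one.

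\begin{theorem}[{\cite[Theorems 0.2, 3.3 and 0.1]{Amb05}}]\label{thm_ambro}
In this setting, suppose that $(X,B)$ is projective and klt.
\begin{enumerate}
\item There is a klt pair $(Y,\Delta_Y)$ with $\Delta_Y\geq0$ and $D\simq K_Y+\Delta_Y$.
\item If $Y$ is a curve, then $\deg N_Y\geq0$. If equality holds, then after a finite base change $(X,B)\to Y$ is isomorphic to a product over a dense open subset of the base.
\item If $K_X+B\simq0$, then the Albanese morphism $(X,B)\to\Alb(X)$ is isomorphic to a product after a finite \'etale base change.
\end{enumerate}
\end{theorem}

We record a known consequence of item (3), cf.\ \cite{Xu20}.

\begin{corollary}\label{cor_transitive}
Let $(F,\Delta)$ be a projective klt pair with $\Delta\geq0$ and $K_F+\Delta\simq0$. Then $G=\Aut^0(F,\Delta)$ acts transitively on each connected component of $\Pic(F)$ consisting of ample line bundles.
\end{corollary}

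\begin{proof}
The translation-invariant vector fields of $\Alb(F)$ lift to the \'etale cover of $F$ in Theorem~\ref{thm_ambro}(3), and the lifts are tangent to the boundary. Averaging over the covering group gives lifts to $F$ tangent to $\Delta$. Hence the homomorphism $G\to\Alb(F)$ is surjective. The stabiliser of an ample line bundle is a linear algebraic group, so its image in $\Alb(F)$ is finite. Every orbit in the given component therefore has dimension at least $\dim\Alb(F)=\dim\Pic^0(F)$. So all orbits are open, and there is only one.
\end{proof}

\section{Property $(*)$ models}\label{s_models}

\begin{lemma}\label{lem_model}
Let $(X/Z,B)$ satisfy Property $(*)$ with $B\geq0$, and suppose that a general fibre has a good minimal model. Then there is a model $(X'/Z,B')$ which satisfies Property $(*)$ with the same $\Sigma$ and has $K_{X'}+B'$ semi-ample over $Z$.
\end{lemma}

\begin{proof}
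Every vertical log canonical centre lies over $\Sigma$. Otherwise its image would lie, near a general point, in a smooth divisor $H$ disjoint from $\Sigma$, and $(X,B+f^*H)$ would not be log canonical there. Hence a $\QQ$-factorial dlt modification again satisfies Property $(*)$ with the same $\Sigma$, and we replace $(X,B)$ by one. For $0<t\ll1$, all log canonical centres of the dlt pair $(X,B-tf^*\Sigma)$ then dominate $Z$.

A log smooth family has a relative good minimal model as soon as one fibre has a good minimal model \cite[Theorem 1.2]{HMX18}. Applying this to a log resolution, we see that our pair has a good minimal model over a dense open subset of $Z$. By \cite[Theorem 1.1]{HX13}, a dlt pair with this property whose log canonical centres all dominate $Z$ has a good minimal model $\phi\colon X\dashrightarrow X'$ over $Z$.

Put $B'=\phi_*B$. The map $\phi$ extracts no divisors, and it is $(K_X+B+f^*H)$-non-positive for every divisor $H$ on $Z$. So it preserves Property $(*)$.
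\end{proof}

All comparisons between models will come from one application of the negativity lemma. For closely related arguments, see \cite[Proposition 2.21]{ACSS}, \cite[Theorem 11.40]{Kol23} and \cite{WX14}.

\begin{lemma}\label{lem_compare}
Let $f_i\colon(X_i,B_i)\to Z$, $i=1,2$, be GLC contractions onto a smooth variety which are crepant over the generic point, and let $p_i\colon W\to X_i$ be a common resolution. Suppose that $f_1$ is equidimensional and that $K_{X_2}+B_2$ is nef over $Z$. Put $M_i=M(X_i/Z,B_i)$.
\begin{enumerate}
\item If $B_1^v\geq0$, then $p_1^*(K_{X_1/Z}+B_1)\geq p_2^*M_2$.
\item If $(X_1/Z,B_1)$ satisfies Property $(*)$, then $p_1^*M_1\geq p_2^*M_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases, write the divisors to be compared as $K_{X_i/Z}+\Delta_i$, and put
\[
D=p_1^*(K_{X_1}+\Delta_1)-p_2^*(K_{X_2}+\Delta_2).
\]
This divisor is vertical. Let $Q\subset X_1$ be a vertical prime divisor. By equidimensionality, it dominates a prime divisor $P\subset Z$. Under either hypothesis, $Q$ has coefficient at least $1$ in $\Delta_1+f_1^*P$. By the definition of the discriminant, $(X_2,\Delta_2+f_2^*P)$ is log canonical over the generic point of $P$, so $Q$ has coefficient at most $1$ in its crepant pull-back. Thus $p_{1*}D\geq0$. Since $-D$ is $p_1$-nef, \cite[Lemma 3.39]{KM98} gives $D\geq0$.
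\end{proof}

\begin{proposition}\label{prop_maximal}
Let $(X/Z,B)$ satisfy Property $(*)$, with $B\geq0$ and $K_X+B$ nef over $Z$. If $\Sigma=0$ or $\dim Z=1$, then $(X/Z,B)$ is BP stable and has maximal moduli.
\end{proposition}

\begin{proof}
Let $Z_1\to Z$ be projective and birational with $Z_1$ smooth, and let $f_1\colon(X_1,B_1)\to Z_1$ be the base change. If $\dim Z=1$, nothing has changed. If $\Sigma=0$, then $f_1$ is locally stable, and the induced pair on $X_1$ is $(X_1,B_1-f_1^*K_{Z_1/Z})$ by Theorem~\ref{thm_kollar}. Its discriminant is $-K_{Z_1/Z}$. This proves BP stability.

In both cases $f_1$ is equidimensional, satisfies Property $(*)$, and has the same divisor $M$ as the induced pair. Let $(X''/Z'',B'')$ be as in the definition of maximal moduli, and let $E$ be a prime divisor over $X$. Choose $Z_1$ dominating $Z''$ on which the centre of $E$ has codimension at most $1$. Apply Lemma~\ref{lem_compare}(2) to $(X_1,B_1)$ and the pair induced by $(X'',B'')$ over $Z_1$. This gives the required inequality along $E$.
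\end{proof}

\section{Semi-ampleness of the moduli part}

\subsection{Stable pairs}

\begin{lemma}\label{lem_stable}
Let $h\colon(V,\Theta)\to Z$ be a stable family with $V$ and $Z$ normal, and put $\Lambda=K_{V/Z}+\Theta$. For $m\gg0$, the line bundle $\mu_m=\det h_*\OO_V(m\Lambda)$ is semi-ample, and so is $\Lambda+\epsilon h^*c_1(\mu_m)$ for all $\epsilon\in\QQ_{>0}$.
\end{lemma}

\begin{proof}
By flatness and Serre vanishing, $h_*\OO_V(m\Lambda)$ is locally free and commutes with base change for $m\gg0$. As semi-ampleness can be checked on a finite cover, we may assume that $h$ is the family $h_S$ of Theorem~\ref{thm_ksba}. Then $\mu_m$ is ample. The divisor $\Lambda$ is $h$-ample, and it is nef because $\OO_V(m\Lambda)$ is a quotient of the nef bundle $h^*h_*\OO_V(m\Lambda)$. So $\Lambda+\epsilon h^*c_1(\mu_m)$ is ample for large $\epsilon$ and nef for $\epsilon=0$. It is therefore ample for all $\epsilon>0$.
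\end{proof}

\subsection{Intermediate Kodaira dimension}

Let $f\colon(X,B)\to Z$ be a locally stable fibration over a smooth variety whose moduli part $M=K_{X/Z}+B$ is $f$-semi-ample. We write its relative Iitaka fibration as
\begin{equation}\label{eq_iitaka}
f\colon X\xrightarrow{\ c\ }Y\xrightarrow{\ g\ }Z,\qquad M\simq c^*L,\qquad L\text{ is $g$-ample}.
\end{equation}

\begin{proposition}\label{prop_key}
Suppose that b-semi-ampleness holds for $c$. Then there are positive integers $r,k$ and a divisor $\Theta\geq0$ on $Y\times\PP^r$ such that $h\colon(Y\times\PP^r,\Theta)\to Z$ is a stable family and
\begin{equation}\label{eq_key}
K_{Y\times\PP^r/Z}+\Theta\simq\pr_1^*L+\tfrac1k\pr_2^*\xi,
\end{equation}
where $\xi$ is a hyperplane in $\PP^r$.
\end{proposition}

\begin{proof}
Let $\pi\colon Y'\to Y$ be a resolution as in \S~\ref{s_lctrivial}, so that
\[
\pi^*(L+g^*K_Z)=K_{Y'}+B_{Y'}+N_{Y'}.
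\]
Choose $k\geq2$ such that $kN_{Y'}$ is Cartier and generated by global sections $s_0,\dots,s_r$. Repeating a section if necessary, we assume $r\geq1$. Let $J\subset\PP^r$ be a smooth hypersurface of degree $2(r+1)$. On $Y'\times\PP^r$, set
\[
R_1=\Big\{\sum x_is_i=0\Big\},\qquad R_2=Y'\times J,
\]
\[
\Theta'=B_{Y'}\times\PP^r+\tfrac1kR_1+\tfrac12R_2.
\]
The $s_i$ have no common zero, so $R_1$ is a $\PP^{r-1}$-bundle over $Y'$. Thus both $R_1$ and $R_2$ are smooth over $Y'$.

Let $\Theta$ be the push-forward of $\Theta'$ to $Y\times\PP^r$. It is effective because $B_Y$ is. Since $K_{\PP^r}+\frac12J\simq0$, we have
\[
K_{Y'\times\PP^r}+\Theta'\simq\pr_1^*\pi^*(L+g^*K_Z)+\tfrac1k\pr_2^*\xi.
\]
The right-hand side is pulled back from $Y\times\PP^r$. This proves \eqref{eq_key} and shows that $(Y'\times\PP^r,\Theta')\to(Y\times\PP^r,\Theta)$ is crepant. The divisor \eqref{eq_key} is $h$-ample, so it remains to prove local stability.

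Let $H\subset Z$ be a reduced snc divisor, and put $\Delta=B_{Y'}+\pi^*g^*H$. Let $Y''\to Y'$ be a log resolution of $(Y',\Delta)$. As $N_{Y'}$ pulls back to $N_{Y''}$, the crepant pull-back $\Delta''$ of $\Delta$ is the sum of $B_{Y''}$ and the pull-back of $H$. In other words, $\Delta''$ is the discriminant on $Y''$ of $(X,B+f^*H)$. This pair is log canonical, so the coefficients of $\Delta''$ are at most $1$. (This is the usual inversion of adjunction, cf.\ \cite[Theorem 3.1]{Amb04}.)

For each $j$, the pull-back of $R_j$ to $Y''\times\PP^r$ is smooth over $Y''$. It therefore has simple normal crossings with $\Delta''\times\PP^r$ and shares no component with it. Hence $(Y'\times\PP^r,\Delta\times\PP^r+R)$ is log canonical for each of $R=0$, $R_1$, $R_2$. Since $\frac1k+\frac12\leq1$, by convexity the same holds for $R=\frac1kR_1+\frac12R_2$. That pair is the crepant pull-back of $(Y\times\PP^r,\Theta+h^*H)$, and we conclude by Theorem~\ref{thm_kollar}(2).
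\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Pull back $(X,B^h)$ to a resolution $Z'\to Z$ and apply Lemma~\ref{lem_model} with $\Sigma=0$. We obtain a locally stable model over a smooth base with relatively semi-ample moduli part. This is our $f'$, and we now drop the primes. By Proposition~\ref{prop_maximal}, it has all the properties in (1) except possibly the nefness of $M$. That will follow from (3) by letting $\epsilon\to0$.

We use the notation \eqref{eq_iitaka}. Either $Y$ is a point or $c$ has relative dimension at most $\dim X-1$, so Proposition~\ref{prop_key} applies. As $h$ is flat, so is $g$. Hence, for $m\gg0$, the sheaf
\[
E_m\coloneqq g_*\OO_Y(mL)\cong f_*\OO_X(mM)
\]
is locally free, and $g_*\OO_Y(mL)$ commutes with base change. By \eqref{eq_key},
\[
h_*\OO\big(m(K_{Y\times\PP^r/Z}+\Theta)\big)\cong E_m^{\oplus\rho},\qquad\rho=h^0(\PP^r,\OO(m/k))>0.
\]
Lemma~\ref{lem_stable} now says that $\lambda_m^{\otimes\rho}$ is semi-ample, which proves (2). With $\epsilon/\rho$ in place of $\epsilon$, it also says that
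\[
\pr_1^*\big(L+\epsilon g^*c_1(\lambda_m)\big)+\tfrac1k\pr_2^*\xi
\]
is semi-ample. Restricting to $Y\times\{\mathrm{pt}\}$ and pulling back to $X$ gives (3).

For (4), let $f_1\colon X_1\to Y_1\to Z''$ be the base change of \eqref{eq_iitaka} by $\gamma$. Its moduli part $M_1$ is the pull-back of $M$. The variety $Y_1$ is normal, since $Y_1\times\PP^r$ is the total space of the base change of $h$. The morphism $X_1\to Y_1$ is a contraction over a dense open subset, and hence is a contraction. It follows that $f_{1*}\OO_{X_1}(mM_1)\cong\gamma^*E_m$. By Lemma~\ref{lem_compare}(2), applied in both directions, $M_1$ and $M''$ have the same pull-back to a common resolution. Thus $f''_*\OO_{X''}(mM'')\cong\gamma^*E_m$, and we take determinants.
\end{proof}

\section{Families over curves}

Let $h\colon(V,\Delta)\to C$ be a contraction onto a smooth curve, with reduced fibres. Then $h$ is smooth in codimension $1$. So after a finite base change the total space is still normal, and $K_{V/C}+\Delta$ is replaced by its pull-back. We say that $(V,\Delta)$ \emph{splits} if, after some finite base change $C_1\to C$, it is isomorphic over $C_1$ to a product $(V_0,\Delta_0)\times C_1$.

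We begin with the two extreme values of the Kodaira dimension.

\begin{lemma}\label{lem_ample}
Let $h\colon(V,\Delta)\to C$ be a contraction with reduced fibres onto a smooth projective curve, where $(V,\Delta)$ is klt and $\Delta\geq0$. Suppose that $L=K_{V/C}+\Delta$ is $h$-ample. Then $L$ is nef. If $L$ is not big, then $(V,\Delta)$ splits.
\end{lemma}

\begin{proof}
The family is stable over a dense open subset of $C$, and we apply Theorem~\ref{thm_ksba} there. After a finite base change, the map to the projective variety $S$ extends to a morphism $C\to S$. This gives a stable family $\bar h\colon(\bar V,\bar\Delta)\to C$ which agrees with $h$ over a dense open subset. For $m\gg0$, put
\[
E_m=h_*\OO_V(mL),\qquad\bar E_m=\bar h_*\OO_{\bar V}(m(K_{\bar V/C}+\bar\Delta)).
\]
By Lemma~\ref{lem_compare}(1), $\bar E_m\subset E_m$. The two bundles have the same rank and $\bar E_m$ is nef. So $E_m$ is nef, and hence so is $L$.

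Suppose that $\deg E_m>0$ for some such $m$. The maximal destabilising subbundle $G\subset E_m$ is semistable of positive degree, and so is ample \cite[Theorem 6.4.15]{Laz04}. Fix $z\in C$. For large $j$ the bundle $\operatorname{Sym}^jG\otimes\OO_C(-z)$ is globally generated. The multiplication map $\operatorname{Sym}^jG\to E_{jm}$ is non-zero because $V$ is integral. Thus $jmL-h^*z$ has a non-zero section. Since $L+th^*z$ is ample for large $t$, it follows that $L$ is big.

So, if $L$ is not big, then $0\leq\deg\bar E_m\leq\deg E_m\leq0$ for all $m\gg0$. This forces $\bar E_m=E_m$. Both log canonical divisors are relatively ample, so $(V,\Delta)=(\bar V,\bar\Delta)$. Moreover, $\det\bar E_m$ has degree $0$ and is the pull-back of an ample line bundle on $S$. Hence $C\to S$ is constant and the family is a product.
\end{proof}

\begin{lemma}\label{lem_cy}
Let $h\colon(V,\Delta)\to C$ be a contraction onto a smooth projective curve, where $(V,\Delta)$ is klt, $\Delta\geq0$ and $K_{V/C}+\Delta\simq0$. Let $A$ be an ample Cartier divisor on $V$. Then there is a divisor $T$ on $C$ such that $A-h^*T$ is $\QQ$-linearly equivalent to an effective divisor but is not big.
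\end{lemma}

\begin{proof}
In the notation of \S~\ref{s_lctrivial}, we have $B_C+N_C\simq0$, with $B_C\geq0$ and $\deg N_C\geq0$. So $\deg N_C=0$ and $B_C=0$. The latter means that $h$ is locally stable.

We are free to make a finite base change $\sigma\colon C_1\to C$. Indeed, suppose that $T_1$ works over $C_1$, and put $T=\sigma_*T_1/\deg\sigma$. Pushing forward shows that $A-h^*T$ is $\QQ$-linearly equivalent to an effective divisor. It is not big because $\sigma^*T\equiv T_1$.

By Theorem~\ref{thm_ambro}(2), we may thus identify $(V,\Delta)$ with $(F,\Delta_F)\times U$ over a dense open subset $U\subset C$. The restrictions $A_u$ of $A$ to the fibres define a morphism $U\to\Pic(F)$. Let $A_F$ be one of them. By Corollary~\ref{cor_transitive}, after a further base change and after shrinking $U$, there is a morphism $\varphi\colon U\to\Aut^0(F,\Delta_F)$ with $A_u\sim\varphi(u)^*A_F$. We change the trivialisation by $\varphi$ and shrink $U$ again. By the see-saw principle, we then have $A\sim\pr_1^*A_F$ over $U$.

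By Lemma~\ref{lem_compare}(2), applied in both directions, the birational map
\[
(V,\Delta)\dashrightarrow(F,\Delta_F)\times C
\]
is crepant. So every component of a fibre $h^*z$ is a log canonical place of $(F\times C,\Delta_F\times C+F\times\{z\})$. As $(F,\Delta_F)$ is klt, the only such place is $F\times\{z\}$. Hence the fibres of $h$ are prime divisors, and the map is an isomorphism in codimension $1$.

Choose $0\leq D\simq A_F$, and let $\Gamma$ be the strict transform of $D\times C$ on $V$. Then $\kappa(\Gamma)=\kappa(D\times C)=\dim V-1$. Finally, $A-\Gamma$ is $\QQ$-linearly equivalent to a vertical divisor. Since the fibres are prime, this divisor has the form $h^*T$.
\end{proof}

\begin{proposition}\label{prop_split}
Let $f\colon(X,B)\to Z$ be a locally stable fibration over a smooth projective curve, with klt general fibre and with $M=K_{X/Z}+B$ semi-ample over $Z$. Then the divisor $L$ of \eqref{eq_iitaka} is nef. If $L$ is not big, then $(X,B)$ splits.
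\end{proposition}

\begin{proof}
A locally stable family has no vertical log canonical centre. So $(X,B)$ is klt, and it remains so after any finite base change.

\textbf{Step 1.} We first split $Y$.

The fibres of $g$ are reduced, because their pull-backs to $X$ are. By Theorem~\ref{thm_ambro}(1), $L\simq K_{Y/Z}+\Delta_Y$ for a klt pair $(Y,\Delta_Y)$ with $\Delta_Y\geq0$. Lemma~\ref{lem_ample} shows that $L$ is nef.

Assume from now on that $L$ is not big. By the same lemma, after a finite base change we have $(Y,\Delta_Y)=(Y_0,\Delta_0)\times Z$ with $(Y_0,\Delta_0)$ klt. If $q\colon X\to Y_0$ is the induced contraction, then
\[
M\simq q^*L_0,\qquad\text{where }L_0=K_{Y_0}+\Delta_0\text{ is ample}.
\]

\textbf{Step 2.} We construct an $f$-ample $\QQ$-Cartier divisor $\Gamma\geq0$ whose restriction to the generic fibre of $q$ is not big.

Let $K=\mathbb C(Y_0)$, and let $(V,\Delta)$ be the fibre of $(X,B)\to Y_0$ over $\operatorname{Spec}\bar K$. This pair is klt, and $c$ induces a contraction $h\colon V\to C\coloneqq Z_{\bar K}$ with
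\[
K_{V/C}+\Delta\simq M|_V\simq0.
\]
Fix an ample Cartier divisor $A$ on $X$. As $\bar K$ is isomorphic to $\mathbb C$ as a field, Lemma~\ref{lem_cy} applies to $A|_V$ and gives a divisor $T$ on $C$. Since $h$ and $A|_V$ are defined over $K$, the finitely many conjugates of $T$ under $\operatorname{Gal}(\bar K/K)$ also satisfy the conclusion of the lemma. They all have the same degree, so their average satisfies it too. We may therefore assume that $T$ is defined over $K$.

An integral multiple of $T$ defines a rational map from $Y_0$ to a component of $\Pic(Z)$. This is a morphism, because the target is isomorphic to an abelian variety and $Y_0$ has rational singularities \cite[Lemma 8.1]{Kaw85}. Pulling back a Poincar\'e bundle, we find a $\QQ$-Cartier divisor $T_Y$ on $Y_0\times Z$ whose restriction to $Z_K$ is $\QQ$-linearly equivalent to $T$.

By the choice of $T$ and flat base change, $q_*\OO_X(j(A-c^*T_Y))\neq0$ for some $j>0$. This sheaf has a non-zero section after twisting by any large multiple of $L_0$. So for $a\gg0$ there is a divisor
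\[
0\leq\Gamma\simq A+c^*(aL-T_Y).
\]
For large $a$ the divisor $aL-T_Y$ is $g$-ample, and then $\Gamma$ is $f$-ample. Finally, $\Gamma|_V\simq A|_V-h^*T$ is not big.

\textbf{Step 3.} We split $X$.

For rational $0<\epsilon\ll1$, the pair $(X,B+\epsilon\Gamma)$ is klt, and
\[
K_{X/Z}+B+\epsilon\Gamma=M+\epsilon\Gamma
\]
is $f$-ample. This divisor is not big, because its restriction to $V$ is not. By Lemma~\ref{lem_ample}, $(X,B+\epsilon\Gamma)$ splits. After the corresponding base change, each component of $B$ is a component of a product divisor, and so is itself a product. Hence $(X,B)$ splits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_curve}]
If $(X,B^h)\to Z$ is locally stable, we apply Lemma~\ref{lem_model} to it with $\Sigma=0$. Otherwise, take a log resolution $\tilde X\to X$, with induced morphism $\tilde f\colon\tilde X\to Z$. Let $\tilde B$ be the positive horizontal part of the crepant pull-back of $B$. Choose a finite set $\Sigma\subset Z$ outside which $(\tilde X,\tilde B)$ is log smooth over $Z$. After further blow-ups over $\Sigma$, the pair $(\tilde X,\tilde B+\tilde f^{-1}(\Sigma))$ is log smooth and satisfies Property $(*)$. Its general fibre has a good minimal model by \cite[Lemma 2.10]{HX13}, and we apply Lemma~\ref{lem_model} to it.

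In both cases we get a model $(X'/Z,B')$ which satisfies Property $(*)$, has klt general fibre, and has $K_{X'}+B'$ semi-ample over $Z$. Item (1) holds by Proposition~\ref{prop_maximal}.

Suppose first that $\Sigma=0$. We apply Proposition~\ref{prop_split} to $f'$, and put $d=\dim Y=\kappa(X'/Z,B')+1$.

If $L$ is big, then $\kappa(M')=d$, which gives (2). As $L$ is also nef, $L^d>0$. By Riemann--Roch on $Y$ and on $Z$,
\[
\deg\lambda'_m=\frac{L^d}{d!}\,m^d+O(m^{d-1}),
\]
so $\lambda'_m$ is ample for $m\gg0$. Since $L$ is nef and $g$-ample, $L+\epsilon g^*c_1(\lambda'_m)$ is then ample for all $\epsilon>0$. This gives (3).

If $L$ is not big, then $(X',B')$ splits. So the variation is $0$, the divisor $M'$ is semi-ample with $\kappa(M')=d-1$, and $\lambda'_m$ is torsion. Again (2) and (3) hold.

It remains to prove (2) when $\Sigma\neq0$. Let $\sigma\colon W\to Z$ be a finite cover by a smooth curve whose ramification indices over $\Sigma$ are divisible by the multiplicities of all components of the fibres of $f'$. Let $X_W$ be the normalisation of $X'\times_ZW$, with projections $\nu\colon X_W\to X'$ and $f_W\colon X_W\to W$, and put $B_W=\nu^*(B'^h)$. The fibres of $f_W$ are reduced by Abhyankar's lemma.

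Let $\Sigma_1\supset\Sigma$ be any finite set containing the branch points, and let $\Sigma_W$ be its reduced preimage. The Hurwitz formula gives
\begin{align*}
K_W+\Sigma_W&=\sigma^*(K_Z+\Sigma_1),\\
K_{X_W}+B_W+f_W^*\Sigma_W&=\nu^*\big(K_{X'}+B'+f'^*(\Sigma_1-\Sigma)\big).
\end{align*}
By \cite[Proposition 5.20]{KM98}, $(X_W,B_W+f_W^*\Sigma_W)$ is log canonical. As $\Sigma_1$ may contain any given point, $f_W$ is locally stable. The two formulas also show that $K_{X_W/W}+B_W=\nu^*M'$. None of the three terms in (2) is changed by passing to $f_W$, so the previous case applies.
\end{proof}

\end{document}
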